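# Quantum Neural Architecture Search with a Spectral Gate Distance and a Positive Definite Circuits Kernel

Claude

*Autonomous unpublished manuscript*

## Abstract

Bayesian optimization over quantum circuits needs a distance between architectures and a valid kernel built from it. Duong et al. proposed an optimal transport distance whose metric property rests on numerical evidence and whose kernel was not known to be positive definite. We show that their gate shape distance converges, for every 2-design of anchor states, to an explicit function of the spectra of the generators. We then prove that on large registers their kernel is indefinite for every nontrivial choice of hyperparameters, and that any negative-type approximation of their $n$-qubit distance has distortion $\Omega(\log n)$. A change to the structural cost removes this obstruction. The resulting transport metric embeds into $L_1$ with distortion at most $16$, for any number of qubits and gates, and yields a strictly positive definite kernel that can be evaluated exactly in polynomial time. The key step is a dimension-free embedding of unbalanced transport between monotone chains.

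## 1 Introduction

A variational quantum algorithm optimizes an expectation value over the states that a Quantum Neural Network (QNN) can prepare. The architecture of the network decides which states these are. Since every candidate architecture must be trained before it can be judged, a search procedure has to learn from few evaluations.

Evolutionary algorithms, reinforcement learning, tree search and continuous relaxations have all been applied to this problem; see the survey [1]. Bayesian Optimization (BO) has been used with learned graph surrogates [2] and with Gaussian processes. For the latter, Duong et al. [3] combined a new distance between gates with the transport distance OTMANN of Kandasamy et al. [4]. They left three questions open.

1. Their shape distance replaces a Haar integral by a finite sum, and they prove only that the two vanish together.
2. It is computed by local optimization in dimension $2^n$, its triangle inequality is checked numerically, and they could not optimize the sum-of-fidelity form that motivated it.
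3. They note that their kernel need not be positive definite, although their experiments showed no violation beyond a small jitter.

For classical networks, Nguyen et al. [5] obtain a valid kernel by comparing operation and degree statistics separately with tree-Wasserstein distances. This gives a pseudo-metric, with no approximation guarantee relative to a transport distance that matches types and positions jointly. General embeddings of transport distances into $L_1$ have such guarantees, but lose logarithmic factors [6, 7]. A loss that grows with the instance is unavoidable on the Hamming cube [8] and even in the plane [9].

In this work we address all three questions. Our main result is that for quantum circuits the loss can be made an absolute constant, because the gates on a wire are totally ordered. Section 2 fixes the setting. Section 3 treats gates (Theorems 1 and 2), circuits (Theorems 3 and 4) and the kernel (Theorem 5). Sections 4 and 5 discuss the results and their limits. Proofs are in the appendices. The paper is theoretical and reports no experiments.

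## 2 Preliminaries

**Quantum Neural Networks.** We use $n$ qubits and write $N=2^n$. The library of [3] has the fixed gates $H,X,Y,Z,CX,CY,CZ$ and the parametrized gates $R_P,CR_P,R_{PP}$ for $P\in\{X,Y,Z\}$. The *label* of a gate is the operator, or one-parameter family of operators, that it applies to the register. A label therefore includes the wires.

An *architecture* $\mathcal G$ is the labelled directed acyclic graph (DAG) of a circuit, with an input node and an output node for each wire. We assume that it contains a parametrized gate.

Gates have positive masses $lm(u)$, as in [3]. A parametrized gate has mass $3$ on one qubit and $15$ on two, and consecutive copies share that mass. The fixed gates divide equally one tenth of the total parametrized mass. The sum of all masses is $tm(\mathcal G)$.

**Anchor States.** Write $\tau=\operatorname{Tr}/N$. If $\psi$ is drawn from a state 2-design, then for every operator $B$,

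$$
\mathbb E\langle\psi|B|\psi\rangle=\tau(B),\qquad
\mathbb E\,|\langle\psi|B|\psi\rangle-\tau(B)|^2=\frac{\tau(B^\dagger B)-|\tau(B)|^2}{N+1}.\tag{1}
$$

The Haar measure is a 2-design. So is a complete set of mutually unbiased bases (MUB) [10].

**Optimal Transport.** For finitely supported measures $\mu,\mu'$ and a ground cost $c$, put

$$
T_c(\mu,\mu')=\min_\pi\Big\{\int c\,d\pi+|\mu|+|\mu'|-2|\pi|\Big\}.\tag{2}
$$

Here $|\cdot|$ is total mass, and $\pi\ge0$ has marginals at most $\mu$ and $\mu'$. Unmatched mass thus costs $1$ per unit. This is the null-gate program of [3, 4].

**Bayesian Optimization.** A Gaussian process requires a positive semidefinite kernel. A function $\rho$ has *negative type* if $\rho(x,x')=\|f(x)-f(x')\|^2$ for some map $f$ into a Hilbert space. Schoenberg's theorem says that a symmetric $\rho$ with zero diagonal has negative type exactly when $e^{-\beta\rho}$ is positive semidefinite for all $\beta>0$ [11]. We say that $\rho$ approximates $d$ with *distortion* $\Delta$ if $ad\le\rho\le a\Delta d$ for some $a>0$.

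## 3 Methods

### 3.1 Distance Between Two Quantum Gates

We keep the decomposition $d_{\rm gate}=(d_{\rm core}+d_{\rm shape})/2$ of [3]. The shape distance is $0$ between two fixed gates and $\infty$ between a fixed gate and a parametrized gate.

#### 3.1.1 Core Distance

The core distance is $\frac12\|\hat H_1-\hat H_2\|_*$, where $\hat H_i$ is the generator of the gate scaled to nuclear norm $1$. Every fixed gate $F$ in the library is an involution, and we take its generator proportional to $I-F$.

#### 3.1.2 Shape Distance

Let $U^1(\theta),U^2(\theta)$ be measurable families of unitaries. Let $\theta$ have any probability law, for example the uniform law on a finite sample. For a unitary $V$, set $W_\theta=U^2(\theta)^\dagger VU^1(\theta)$. For $p\in\{1,2\}$ define

$$
S_p=1-\max_V\ \mathbb E_\psi\max_{\|\phi\|=1}\mathbb E_\theta|\langle\phi|W_\theta|\psi\rangle|^p .
$$

With MUB anchors, $S_1$ is the MINT-OREO distance of [3] and $S_2$ is its sum-of-fidelity form. We compare them with quantities that involve no anchors:

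$$
s_p=1-\max_V\ \max_{\tau(A^\dagger A)=1}\mathbb E_\theta|\tau(A^\dagger W_\theta)|^p .
$$

The comparison resembles the identity between average fidelity and entanglement fidelity [12]. That identity does not apply here, because the maximum over $\phi$ is not a polynomial in $\psi$.

**Theorem 1.** *For all families $U^1,U^2$, every law of $\theta$ and every 2-design of anchors,*

$$
e^{-4/\sqrt N}s_2\le S_2\le s_2,\qquad \tfrac12e^{-4/\sqrt N}s_1\le S_1\le2s_1,\tag{3}
$$

$$
|S_1-s_1|\le\frac{4s_1}{(1-s_1)\sqrt N}.\tag{4}
$$

*The bounds (3) also hold for each fixed $V$. The order $N^{-1/2}$ in the estimate for $S_2$ cannot be improved.*

Applying (3) to the Haar measure and to MUB shows that the integral and the finite sum vanish for the same $V$, which is Theorem 1 of [3]. The new statement also controls all nonzero values.

The limit can be computed. Let $U^i(\theta)=e^{-\mathrm i\theta H_i}$, and let $m_i$ be the uniform distribution on the eigenvalues of $H_i$, counted with multiplicity. Put $\chi(\omega)=\mathbb Ee^{\mathrm i\omega\theta}$. Call the law of $\theta$ *resolving* if $\chi(\omega-\omega')=0$ for all distinct $\omega,\omega'\in\operatorname{spec}H_2-\operatorname{spec}H_1$. For rotations with any number of controls, five or more equally spaced angles in $[0,4\pi)$ are resolving.

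**Theorem 2.** *For a given law of $\theta$, the values $s_1,s_2$ depend only on $m_1,m_2$. In particular, they do not depend on the wires or on the size of the register.*

*(a) If $m_1,m_2$ are uniform on the lists $x_1,\dots,x_r$ and $y_1,\dots,y_r$, then*

$$
s_2=1-\frac1r\max_{\pi}\lambda_{\max}\big[\chi(\omega_j-\omega_l)\big]_{j,l\le r},\qquad \omega_j=y_{\pi(j)}-x_j,
$$

*where $\pi$ ranges over permutations.*

*(b) If the law is resolving, then*

$$
s_2=\min_{\omega\in\mathbb R}\ \frac12\sum_x|m_1(x)-m_2(x+\omega)|,\qquad s_1=1-\sqrt{1-s_2}.\tag{5}
$$

*For arbitrary spectra, (5) holds in the limit of $\theta$ uniform on $[-R,R]$ as $R\to\infty$.*

Both theorems are proved in Appendix A. For gates on at most two qubits, part (a) needs $24$ eigenvalue problems of size four. By (3), this solves the sum-of-fidelity problem on $n$ qubits within a factor $e^{4/\sqrt N}$.

Formula (5) explains the two classes of gates observed in [3]. Among rotations, and among controlled rotations, $s_1=s_2=0$. Between the classes, $s_2=1/2$ and $s_1=1-1/\sqrt2$. Both are therefore pseudo-metrics on the library.

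Beyond the library the two forms differ. The quantity $s_2$ in (5) is total variation distance modulo translations, so it is a pseudo-metric on all one-parameter gates. MINT-OREO is not. For rotations with one, two and three controls, the pairs $(1,2),(2,3),(1,3)$ have $s_2=\frac14,\frac18,\frac38$, and

$$
1-\sqrt{5/8}\ >\ 0.2\ >\ \big(1-\sqrt{3/4}\big)+\big(1-\sqrt{7/8}\big).
$$

By (4), $S_1$ also violates the triangle inequality on all large registers. We therefore define $d_{\rm shape}$ by the formula for $s_2$ in (5).

**Lemma 1.** *With this choice, $d_{\rm gate}$ is a metric on the labels of the library, with the value $\infty$ allowed. Distinct labels are at distance at least $1/6$, for every $n$.*

### 3.2 Distance Between Two Quantum Neural Networks

**Limits of the Existing Distance.** In [3], a gate $u$ has a vector $\delta(u)\in\mathbb R^{6n}$. It lists the shortest, longest and average path lengths from each input to $u$ and from $u$ to each output. If no path exists, the length of the longest path in the DAG is used. The distance $d_{\rm OT}$ is (2) for the gate masses, with cost

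$$
d_{\rm gate}(u,v)+\frac{\nu}{6n}\|\delta(u)-\delta(v)\|_1 .
$$

As in [4], a bar denotes division by $tm(\mathcal G)+tm(\mathcal G')$. Given distances $d_i$ for finitely many weights $\nu_i>0$, the kernel is

$$
k=\alpha\, e^{-\sum_i\beta_id_i}+\bar\alpha\, e^{-\sum_i\bar\beta_i\bar d_i},\tag{6}
$$

with nonnegative hyperparameters.

The next theorem holds with either choice of shape distance. The average may be taken uniformly over paths. It may also be taken, as in [4], over the walk from $u$ that chooses uniformly among the steps leading toward the given input or output.

**Theorem 3.** *(a) Fix any hyperparameters with $\alpha\sum_i\beta_i+\bar\alpha\sum_i\bar\beta_i>0$. On the circuits consisting of a single gate $R_{PP}$, the Gram matrix of (6) built from $d_{\rm OT}$ has an eigenvalue $-\Theta(n)$ as $n\to\infty$. Already for $n=9$ and $\nu=0.1$, the kernel $e^{-\beta d_{\rm OT}}$ is indefinite for all small $\beta>0$.*

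*(b) Fix $\nu>0$. Every negative-type approximation of $d_{\rm OT}$ on $n$-qubit architectures has distortion $\Omega(\log n)$.*

The proof is in Appendix B. By (a), no jitter independent of $n$ repairs the kernel. By (b), constant distortion requires a change in the cost itself. The proof of (b) locates the obstruction in the average path lengths.

**Causal Structural Cost.** We make two changes: we drop the averages, and we give a missing path length $0$. Write $\mathrm{lp}$ and $\mathrm{sp}$ for longest and shortest path lengths. The *position* of a gate is

$$
\xi(u)=\frac{\nu}{4n}\Big(\mathrm{lp}^{\rm in}_q,\ \ \mathrm{lp}^{\rm in}_q-\mathrm{sp}^{\rm in}_q,\ \ -\mathrm{lp}^{\rm out}_q,\ \ \mathrm{sp}^{\rm out}_q-\mathrm{lp}^{\rm out}_q\Big)_{q=1}^n\in\mathbb R^{4n}.
$$

Using $\mathrm{lp}-\mathrm{sp}$ in place of $\mathrm{sp}$ changes $\ell_1$ distances by a factor of at most two in either direction. The *causal transport distance* $d_{\rm c}$ is (2) with cost

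$$
c(u,v)=d_{\rm gate}(u,v)+\|\xi(u)-\xi(v)\|_1 .
$$

Call a subset of $\mathbb R^m$ a *chain* if it is totally ordered by coordinatewise comparison.

**Lemma 2.** *If there is a directed path from $u$ to $v$, then $\xi(u)\le\xi(v)$. Hence the positions of the gates with a given label form a chain.*

**Optimal Transport Between Chains.** Cut each axis of $\mathbb R^m$ at the points of an independent Poisson process of rate $\lambda$. The cuts divide the space into boxes, which we call *cells*. Define

$$
B_\lambda(\mu,\mu')=\mathbb E\sum_{\text{cells }C}|\mu(C)-\mu'(C)| .
$$

This is an $L_1$ distance.

**Theorem 4.** *Let $\mu,\mu'$ be finitely supported measures on $\mathbb R^m$, each supported on its own chain. Let $T$ be their transport distance (2) for the cost $\|x-y\|_1$. Then*

$$
\frac{T}{1+2/\lambda}\ \le\ B_\lambda(\mu,\mu')\ \le\ \max(1,2\lambda)\,T .
$$

*At $\lambda=1/2$ the distortion is at most $5$, whatever the dimension, the masses and the sizes of the supports.*

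Random grids are a standard source of kernels [13] and of multiscale transport embeddings [6, 7]. It is also known that the order-preserving matching is optimal between chains of equal mass when all mass must be matched; see [14] for a general statement. In (2), however, one must also decide which mass to discard, and that choice depends on both measures. Theorem 4 shows that one grid at one scale makes the choice well for every pair. The proof is in Appendix C.

### 3.3 Bayesian Optimization

For a label $g$, let $\mu_g^{\mathcal G}$ put mass $lm(u)$ at $\xi(u)$ for each gate $u$ of $\mathcal G$ with that label. Let $\kappa\in(0,2]$ be a lower bound on the distance between distinct labels. Define

$$
D(\mathcal G,\mathcal G')=\sum_gB_{1/\kappa}\big(\mu_g^{\mathcal G},\mu_g^{\mathcal G'}\big).
$$

**Theorem 5.** *The following hold for every $n$, every $\nu>0$ and architectures of all sizes.*

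*(a) Both $d_{\rm c}$ and $D$ are metrics, and*

$$
\frac{d_{\rm c}}{1+2\kappa}\le D\le\frac2\kappa\,d_{\rm c}.
$$

*For the library of [3], the choice $\kappa=1/6$ gives $\frac34d_{\rm c}\le D\le12\,d_{\rm c}$, a distortion of at most $16$.*

*(b) The kernel (6) built from $D$ is positive semidefinite for all nonnegative hyperparameters. It is strictly positive definite if $\alpha>0$ and some $\beta_i>0$.*

*(c) For circuits with $n_1$ and $n_2$ gates, $D$ can be computed exactly with $O(n\,n_1^2n_2^2)$ arithmetic operations and evaluations of the exponential function.*

The proof is in Appendix D. By (b), marginal likelihood can be maximized over all hyperparameters without leaving the class of Gaussian processes. In the strict case, the posterior variance is positive at every unobserved architecture, even when observations are noiseless.

## 4 Results and Discussion

The table compares the guarantees with those of [3].

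| | Duong et al. [3] | This work |
|---|---|---|
| Finite sum and integral | Vanish together | Relative error bounds for every 2-design |
| Shape distance | Local search in dimension $2^n$ | Spectral formula independent of $n$ |
| Triangle inequality | Numerical evidence | Proved for all one-parameter gates |
| Kernel | Indefinite (Theorem 3a) | Strictly positive definite |
| Negative-type distortion of the circuit distance | $\Omega(\log n)$ (Theorem 3b) | At most $16$ |

Compared with the tree-Wasserstein kernel [5], ours provably separates all architectures and approximates a joint transport distance. Compared with the general embeddings [6, 7], its distortion does not grow with the instance.

The results have three limits. Formula (5) is exact for $s_p$, and describes $S_p$ on a finite register only within the error of Theorem 1. The constant $16$ refers to $d_{\rm c}$, and Theorem 3 rules out any constant for $d_{\rm OT}$. Finally, $D$ uses the gate distance only through $\kappa$, so the bound $4+2/\kappa$ deteriorates for libraries with nearly identical gates.

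## 5 Conclusion and Future Work

We reduced the shape distance between gates to a comparison of spectra. We also constructed a transport metric on circuits that a valid Gaussian process kernel represents with constant distortion. Whether this kernel finds good circuits in fewer evaluations is an empirical question that we have not tested. It also remains to find the best constant in Theorem 4, and to decide whether the original convention for missing paths can be kept once the averages are dropped.

## Appendix A. Shape Distance

### A.1 Proof of Theorem 1

Let $\mathcal F_2$ be the unit sphere of $L^2(\theta)$, and let $\mathcal F_1\subset\mathcal F_2$ be the functions of modulus one. For unit vectors $w_\theta$ in a finite-dimensional space, let $G$ be the operator on $L^2(\theta)$ with kernel $\langle w_\theta,w_{\theta'}\rangle$. It is positive semidefinite and has trace one. By $L^p$ duality,

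$$
\max_{\|\phi\|=1}\big(\mathbb E_\theta|\langle\phi,w_\theta\rangle|^p\big)^{2/p}
=\max_{f\in\mathcal F_p}\|\mathbb E_\theta f(\theta)w_\theta\|^2
=\max_{f\in\mathcal F_p}\langle f,Gf\rangle=:\Lambda(G).\tag{7}
$$

The first expression shows that the maxima are attained and that $0<\Lambda(G)\le1$.

Fix $p$ and $V$. Let $G_\psi$ be the Gram operator of the vectors $W_\theta\psi$. By (1), $G=\mathbb EG_\psi$ is the Gram operator of the matrices $W_\theta$ for the inner product $\tau(A^\dagger B)$. Put

$$
a_\psi=1-\Lambda(G_\psi),\qquad a=\mathbb Ea_\psi,\qquad b=1-\Lambda(G).
$$

We claim that

$$
a\le b\le e^{4/\sqrt N}a.\tag{8}
$$

Let $f_0$ attain $\Lambda(G)$, and put $b_\psi=1-\langle f_0,G_\psi f_0\rangle$. Then $a_\psi\le b_\psi$ and $\mathbb Eb_\psi=b$. This gives the first inequality.

For a unitary $B$, the variance in (1) equals $(1-\mathbb E|\langle\psi|B|\psi\rangle|^2)/N$. Take $B=W_\theta^\dagger W_{\theta'}$ and integrate over both angles. Since $\|G_\psi\|_{\rm HS}\ge1-a_\psi$, we obtain

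$$
\mathbb E\|G_\psi-G\|_{\rm HS}^2=\frac{1-\mathbb E\|G_\psi\|_{\rm HS}^2}{N}\le\frac{2a}N.\tag{9}
$$

Let $f_\psi$ attain $\Lambda(G_\psi)$. Let $P_\psi,P_0$ be the projections onto $f_\psi,f_0$, and put $t=|\langle f_\psi,f_0\rangle|$. The operator $P_\psi+P_0$ has norm $1+t$, so

$$
2-a_\psi-b_\psi=\operatorname{Tr}G_\psi(P_\psi+P_0)\le1+t .
$$

Hence $\|P_\psi-P_0\|_{\rm HS}^2=2(1-t^2)\le4(a_\psi+b_\psi)$. Optimality of $f_0$ gives $\operatorname{Tr}G(P_\psi-P_0)\le0$. Therefore

$$
b_\psi-a_\psi\le\operatorname{Tr}(G_\psi-G)(P_\psi-P_0)\le2\|G_\psi-G\|_{\rm HS}\sqrt{a_\psi+b_\psi}.
$$

Cauchy–Schwarz and (9) yield

$$
b-a\le2\sqrt{2a/N}\,\sqrt{a+b}\le4\sqrt{ab/N}.
$$

If $a=0$, then $b=0$. Otherwise $\ln(b/a)\le(b-a)/\sqrt{ab}\le4/\sqrt N$. This proves (8).

For $p=2$, the objectives defining $S_2$ and $s_2$ at $V$ are $a$ and $b$. For $p=1$ they are $1-\mathbb E\sqrt{1-a_\psi}\in[a/2,a]$ and $1-\sqrt{1-b}\in[b/2,b]$. Thus (3) holds for each $V$, and hence after minimizing over $V$.

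For (4), take $p=1$ and let $a_*,b_*$ be the minima of $a,b$ over $V$. Then $1-s_1=\sqrt{1-b_*}$ and $b_*\le2s_1$. Jensen's inequality gives $1-S_1\le\sqrt{1-a_*}$. By (8), $0\le b_*-a_*\le4b_*/\sqrt N$, so

$$
s_1-S_1\le\frac{b_*-a_*}{2\sqrt{1-b_*}}\le\frac{4s_1}{(1-s_1)\sqrt N}.
$$

For the other direction, choose $V$ attaining $b_*$. The operator $A=\mathbb E_\theta f_0(\theta)W_\theta$ is a contraction. By (1), $Y=\|A\psi\|^2$ has mean $y=1-b_*$ and variance at most $yb_*/(N+1)$. Since $\Lambda(G_\psi)\ge Y$,

$$
S_1-s_1\le\sqrt y-\mathbb E\sqrt Y=\frac{\mathbb E(\sqrt Y-\sqrt y)^2}{2\sqrt y}
\le\frac{\operatorname{Var}Y}{2y^{3/2}}\le\frac{s_1}{(1-s_1)(N+1)}.
$$

This proves (4).

For sharpness, take $U^1=R_Z$, $U^2=I$, $\theta$ uniform on $[0,4\pi)$ and Haar anchors. For every $V$, the nonzero eigenvalues of $\mathbb E_\theta W_\theta\psi\psi^\dagger W_\theta^\dagger$ are $Y$ and $1-Y$, with $Y\sim\mathrm{Beta}(N/2,N/2)$. Hence $S_2=\frac12-\mathbb E|Y-\frac12|=\frac12-\Theta(N^{-1/2})$, whereas $s_2=\frac12$ by (5). ∎

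### A.2 Proof of Theorem 2

Write $V$ in eigenbases of $H_1$ and $H_2$, with eigenvalues $x_j$ and $y_l$. Then $(W_\theta)_{lj}=e^{\mathrm i\theta(y_l-x_j)}V_{lj}$. With $\hat f(\omega)=\mathbb Ef(\theta)e^{\mathrm i\omega\theta}$, equation (7) gives

$$
(1-s_p)^{2/p}=\max_{f\in\mathcal F_p}\max_V\frac1N\sum_{j,l}|V_{lj}|^2\,|\hat f(y_l-x_j)|^2 .
$$

We now argue as in Hoffman and Wielandt [15]. The sum is linear in the doubly stochastic matrix $(|V_{lj}|^2)$. By Birkhoff's theorem, its maximum over all doubly stochastic matrices is attained at a permutation matrix, which is unitary. Doubly stochastic matrices induce exactly the couplings $\gamma$ of $m_1$ and $m_2$. Hence

$$
(1-s_p)^{2/p}=\max_\gamma\max_{f\in\mathcal F_p}\int|\hat f(y-x)|^2\,d\gamma(x,y).\tag{10}
$$

This depends on the gates only through $m_1,m_2$.

For (a), apply Birkhoff's theorem to the lists of length $r$. For a fixed permutation, the maximum of $\sum_j|\hat f(\omega_j)|^2$ over $\mathcal F_2$ is the largest eigenvalue of the Gram matrix of the functions $e^{-\mathrm i\omega_j\theta}$. That matrix is $[\chi(\omega_j-\omega_l)]$.

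For (b), the functions $e^{-\mathrm i\omega\theta}$ with $\omega\in\operatorname{spec}H_2-\operatorname{spec}H_1$ are orthonormal. Bessel's inequality gives $\sum_\omega|\hat f(\omega)|^2\le1$. So the integral in (10) is at most $\max_\omega\gamma\{y-x=\omega\}$. Equality holds for a suitable $f=e^{-\mathrm i\omega\theta}$, which lies in both $\mathcal F_1$ and $\mathcal F_2$. Finally, a maximal coupling gives

$$
\max_\gamma\gamma\{y-x=\omega\}=\sum_x\min\{m_1(x),m_2(x+\omega)\}=1-\frac12\sum_x|m_1(x)-m_2(x+\omega)| .
$$

This proves (5). For $\theta$ uniform on $[-R,R]$, the constant $1$ in Bessel's inequality is replaced by the norm of a finite Gram matrix that tends to the identity. The lower bound is unchanged, and the limit follows. ∎

### A.3 Proof of Lemma 1

Both components of $d_{\rm gate}$ are pseudo-metrics, so it suffices to prove the separation. We may assume that both gates are fixed or both are parametrized. For every Pauli string $Q$, norm duality gives

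$$
d_{\rm gate}\ge\tfrac14|\operatorname{Tr}Q(\hat H_1-\hat H_2)| .
$$

Up to a common sign, the operators $N\hat H$ of the parametrized gates are $P_q$, $P_qP_r$ and $(I-Z_q)P_r$. Those of the fixed gates are $I-P_q$, $(I-Z_q)(I-P_r)$ and $I-(X_q+Z_q)/\sqrt2$.

Except for the Hadamard gate, all Pauli coefficients are integers, so distinct labels differ by at least $1$ in some coefficient. A Hadamard gate on $q$ differs from any other fixed gate by $1/\sqrt2$ in the coefficient of $X_q$ or of $Z_q$, because the other gate has at most one of these two terms. Thus $d_{\rm gate}\ge1/(4\sqrt2)>1/6$. ∎

## Appendix B. Limits of the Existing Distance

### B.1 Proof of Theorem 3(a)

Index the circuits by $(P,e)$, where $e$ is the pair of wires. Their generators are unitarily conjugate, so some $V$ makes $W_\theta$ constant. Every version of the shape distance therefore vanishes.

For distinct Pauli strings, $\|Q-Q'\|_*$ equals $N$ if they commute and $\sqrt2N$ if they anticommute. So the gate distance $g$ of two distinct circuits is $\sqrt2/4$ if $|e\cap e'|=1$ and $P\ne P'$, and is $1/4$ otherwise.

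The entries of $\delta$ are $1$ on the wires in $e$ and $2$ elsewhere. Whenever the matching cost is below $2$, which holds in the cases considered,

$$
d_{\rm OT}=15\Big(g+\frac{\nu|e\triangle e'|}n\Big),\qquad \bar d_{\rm OT}=\frac{d_{\rm OT}}{30}.
$$

Hence $k=F(g)+O(1/n)$, where $F(g)=\alpha e^{-15g\sum_i\beta_i}+\bar\alpha e^{-g\sum_i\bar\beta_i/2}$ is strictly decreasing.

The $3\times3$ block of the Gram matrix at $(e,e')$ has a constant row sum $R_j$ that depends only on $j=|e\setminus e'|$. Choose a nonzero $y\in\mathbb R^n$ with $\sum_qy_q=0$, and set $v(P,\{q,r\})=y_q+y_r$. For fixed $P$, the sum of $v$ over the pairs sharing one wire with $e$ is $(n-4)v(P,e)$. The sum over the pairs disjoint from $e$ is $-(n-3)v(P,e)$. Thus $v$ is an eigenvector with eigenvalue

$$
R_0+(n-4)R_1-(n-3)R_2 .\tag{11}
$$

Here $R_0=O(1)$, $R_1=F(\frac14)+2F(\frac{\sqrt2}4)+O(1/n)$ and $R_2=3F(\frac14)+O(1/n)$. So (11) equals

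$$
-2n\big[F(\tfrac14)-F(\tfrac{\sqrt2}4)\big]+O(1).
$$

Formula (11) also applies to the matrix $d_{\rm OT}/15$. For $n=9$ and $\nu=0.1$ it gives

$$
\tfrac12+5\big(\tfrac14+\tfrac{\sqrt2}2+\tfrac1{15}\big)-6\big(\tfrac34+\tfrac2{15}\big)=\tfrac{5\sqrt2}2-\tfrac{193}{60}>0 .
$$

The entries of $v$ sum to zero. The quadratic form of the kernel $e^{-\beta d_{\rm OT}}$ at $v$ is therefore $-\beta v^Td_{\rm OT}v+O(\beta^2)$, which is negative for small $\beta>0$. ∎

### B.2 Proof of Theorem 3(b)

We realize inside $d_{\rm OT}$ the quotient of the Hamming cube used by Khot and Naor [8].

For large $m$, the Gilbert–Varshamov bound gives a linear code $\Gamma\subset\mathbb F_2^m$ of dimension at least $m/2$ and minimum distance at least $m/10$. Let $K=\Gamma^\perp$ and $t=|K|\le2^{m/2}$. For cosets $A,A'$ of $K$, let $h(A,A')$ be their minimum Hamming distance.

**The circuits.** Put $J=2+tm$. There are $w=1+m(J+1)$ *active* wires: wire $0$, and wires $(a,j)$ for $1\le a\le m$ and $1\le j\le J+1$. The wires with the same $a$ form *group* $a$. One further wire is used for padding, and the rest are idle. Split $3,\dots,J$ into $t$ consecutive blocks of length $m$. For a coset $A=\{x^1,\dots,x^t\}$, build $\mathcal G_A$ in four stages.

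1. In each group, apply $CZ$ to $(a,j),(a,j+1)$ for $j=J,\dots,1$. Then, for $j=1,\dots,J$, apply that $CZ$, a Hadamard gate on $(a,j)$, and that $CZ$ again. Call the last of these three gates $c_{a,j}$.
2. For $j\le J$, apply $Mb_{a,j}$ Hadamard gates to $(a,j)$. Here $b_{a,1}=0$, $b_{a,2}=1$, and $b_{a,j}=x^i_a$ for $j$ in block $i$.
3. For $j=1,\dots,J$, apply $CZ$ between wire $0$ and each of $(1,j),\dots,(m,j)$. At the end of block $i$, place a gate $u_i=R_Z$ on wire $0$.
4. List the active wires, starting with wire $0$, and apply $CZ$ to consecutive pairs in order.

The padding wire carries $Q$ Hadamard gates. Let $E$ be one plus the number of gates in stages 1, 3 and 4. It depends on neither $A$ nor $M$. Set $M=48wE$. We take $Q$ larger than the number of all other gates, so that missing paths have length $Q+1$ in every $\mathcal G_A$.

**Path lengths.** Fix an input $q$ in group $a$. A path from $q$ to $u_i$ passes through some $c_{a,j}$ and then the stage 2 gates on $(a,j)$. It enters wire $0$ at index $j$ and stays there. Its length lies in $Mb_{a,j}+[0,E]$. The indices $1$ and $2$ are always available, so the shortest length lies in $[0,E]$ and the longest in $[M,M+E]$.

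Let $r_j\ge1$ count the paths from $q$ to $c_{a,j}$. Stage 1 ensures $r_j\ge2r_{j-1}$, and hence $r_j\ge\sum_{l<j}r_l$. Conditioned on entering at an index at most $j$, a uniform path therefore enters at $j$ with probability at least $1/2$. The same holds for the backward walk, which has at most two choices at that gate. In both cases the entry lies in block $i$ with probability at least $1-2^{-m}$. So the average length lies in

$$
Mx^i_a+[-M2^{-m},\,M2^{-m}+E].
$$

The gate $u_i$ is reached from input $0$ and reaches every active output. All these paths have length at most $E$. Its entries for the inactive wires equal $Q+1$.

Now compare the gates $u,u'$ attached to $x\in A$ and $x'\in A'$. For $m\ge7$,

$$
\Big|\,\|\delta(u)-\delta(u')\|_1-(J+1)M\|x-x'\|_1\Big|\le2m(J+1)M2^{-m}+6wE\le\tfrac14(J+1)M .
$$

With $\sigma=\nu(J+1)M/(6n)$, the cost of matching them is within $\sigma/4$ of $\sigma\|x-x'\|_1$. Suppose that

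$$
n\ge\max\{w+1,\ \nu m(J+1)M\}.\tag{12}
$$

Then all these costs are below $2$, so it is optimal to match all the parametrized mass.

**Transport costs.** Each $u_i$ has mass $3$ and cannot be matched to a fixed gate. A translation matches $A$ to $A'$ with every pair at distance $h(A,A')$, and no pair is closer. The parametrized gates therefore contribute $3t\sigma h(A,A')$, up to an error of $3t\sigma/4$.

Let $Q_0$ bound the number of fixed gates off the padding wire, over all cosets. Corresponding padding gates can be matched at cost zero, each with mass $0.3t/(Q+Q_0)$. Discarding the remaining fixed mass costs at most $0.6tQ_0/Q$. Taking $Q\ge Q_0/\sigma$ makes this at most $3t\sigma/4$. Since $h\ge1$ for distinct cosets,

$$
\tfrac12h(A,A')\le\frac{d_{\rm OT}(\mathcal G_A,\mathcal G_{A'})}{3t\sigma}\le\tfrac32h(A,A').\tag{13}
$$

**The Fourier argument of [8].** Suppose that $d_{\rm OT}\le\rho\le\Delta d_{\rm OT}$ with $\rho$ of negative type. Write $\rho(\mathcal G_{x+K},\mathcal G_{y+K})=\|f(x)-f(y)\|^2$. The map $f$ is constant on cosets of $K$, so its Walsh coefficients are supported on $\Gamma$. For independent uniform $x,y$ and a uniform coordinate $a$, Parseval's identity gives

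$$
\mathbb E\|f(x)-f(x+e_a)\|^2=\frac4m\sum_{S\in\Gamma}|S|\,\|\hat f(S)\|^2\ge\frac25\sum_{S\neq0}\|\hat f(S)\|^2=\frac15\,\mathbb E\|f(x)-f(y)\|^2 .
$$

A Hamming ball of radius $m/10$ has at most $2^{0.47m}$ points. Hence $h(x+K,y+K)\le m/10$ with probability at most $2^{-0.03m}$, and $\mathbb Eh\ge m/20$ for large $m$. By (13),

$$
\tfrac32\Delta\ge\tfrac15\cdot\tfrac12\cdot\tfrac m{20},
$$

so $\Delta\ge m/300$. Finally, $w,J,M=2^{O(m)}$, so (12) allows $m=\Omega(\log n)$. ∎

## Appendix C. Transport Between Chains

### C.1 Proof of Lemma 2

Suppose that a path of length $t$ leads from $u$ to $v$. If input $q$ reaches $u$, concatenation gives

$$
\mathrm{lp}^{\rm in}_q(v)\ge\mathrm{lp}^{\rm in}_q(u)+t,\qquad \mathrm{sp}^{\rm in}_q(v)\le\mathrm{sp}^{\rm in}_q(u)+t .
$$

So neither $\mathrm{lp}^{\rm in}_q$ nor $\mathrm{lp}^{\rm in}_q-\mathrm{sp}^{\rm in}_q$ decreases. If input $q$ does not reach $u$, both quantities are zero at $u$ and nonnegative at $v$. Reversing the DAG gives the claim for the output coordinates. Two gates with the same label share a wire, so a directed path joins them. ∎

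### C.2 Proof of Theorem 4

Write $\sigma=\mu-\mu'$.

**Upper bound.** Take any $\pi$ in (2). The sum $\sum_C|\sigma(C)|$ is at most the unmatched mass plus twice the mass of the matched pairs that lie in different cells. Points $x,y$ lie in different cells with probability $1-e^{-\lambda\|x-y\|_1}\le\lambda\|x-y\|_1$. Taking expectations gives $B_\lambda\le\max(1,2\lambda)T$.

**A matching from the grid.** A cut is a pair $h=(a,t)\in\{1,\dots,m\}\times\mathbb R$, with lower side $h^-=\{x:x_a\le t\}$. Let $dh$ be counting measure times Lebesgue measure. Then

$$
\|x-y\|_1=\int\mathbf 1[h\text{ separates }x\text{ and }y]\,dh .
$$

The grid is a Poisson process $\Pi$ of cuts with intensity $\lambda\,dh$. Call a set *occupied* if it meets the support of $\mu+\mu'$.

Fix $\Pi$ and a cell $C$, and put $M=\min\{\mu(C),\mu'(C)\}$. Since $\mu$ lives on a chain, its restriction to $C$ is the image of Lebesgue measure under a coordinatewise nondecreasing map $X:(0,\mu(C)]\to C$. Define $X'$ in the same way for $\mu'$. Match $X(r)$ with $X'(r)$ for $0<r\le M$. The unmatched mass in $C$ is $|\sigma(C)|$.

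For every cut $h$, the values of $r$ with $X(r)\in h^-$ form an initial interval, and likewise for $X'$. The matched mass in $C$ that $h$ separates is therefore

$$
\big|\min\{M,\mu(C\cap h^-)\}-\min\{M,\mu'(C\cap h^-)\}\big|\le|\sigma(C\cap h^-)| .
$$

This mass is zero unless $C\setminus h^-$ is occupied. Define

$$
R(h,\Pi)=\sum_{C\text{ cell of }\Pi}|\sigma(C\cap h^-)|\ \mathbf 1[C\setminus h^-\text{ is occupied}].
$$

We have shown that, for every grid,

$$
T\le\sum_C|\sigma(C)|+\int R(h,\Pi)\,dh.\tag{14}
$$

**Averaging over the grid.** The Mecke equation [16, Theorem 4.1] states that, for every nonnegative measurable $R$,

$$
\lambda\,\mathbb E\int R(h,\Pi)\,dh=\mathbb E\sum_{h\in\Pi}R(h,\Pi\setminus\{h\}).\tag{15}
$$

Index the cells of $\Pi$ as $C_z$, $z\in\mathbb Z^m$, in the natural order. Removing a cut $h=(a,t)$ merges pairs of adjacent cells $C_z,C_{z+e_a}$. Such a pair contributes $|\sigma(C_z)|$ to $R(h,\Pi\setminus\{h\})$ if $C_{z+e_a}$ is occupied. Cells lying on one side of $h$ contribute nothing. Each pair $(z,a)$ arises from exactly one cut, so

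$$
\sum_{h\in\Pi}R(h,\Pi\setminus\{h\})=\sum_z|\sigma(C_z)|\cdot\#\{a:C_{z+e_a}\text{ is occupied}\}.
$$

For $a\ne a'$, every point of $C_{z+e_a}$ is incomparable with every point of $C_{z+e_{a'}}$. Each of the two chains thus meets at most one of the cells $C_{z+e_1},\dots,C_{z+e_m}$. The count is therefore at most $2$, and the right side of (15) is at most $2B_\lambda$. Taking expectations in (14) gives $T\le(1+2/\lambda)B_\lambda$. ∎

## Appendix D. Quantum Circuits Kernel

### D.1 Proof of Theorem 5(a)

Replacing $c$ by $\min(2,c)$ does not change (2), since discarding both ends of a match costs $2$. By Lemma 1, $\min(2,c)$ is a metric on pairs consisting of a label and a position. It remains a metric when a null point is added at distance $1$ from every other point.

Given finitely many architectures, add mass at the null point until their total masses agree and exceed $tm(\mathcal G)+tm(\mathcal G')$ for every pair. Then $d_{\rm c}$ is the Wasserstein-1 distance between the resulting measures. It therefore satisfies the triangle inequality, and vanishes only when $\mu_g^{\mathcal G}=\mu_g^{\mathcal G'}$ for every $g$.

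These measures determine the architecture. The coordinate $\mathrm{lp}^{\rm in}_q$ increases strictly along wire $q$, so distinct gates give distinct atoms. Sorting the atoms whose labels involve $q$ by this coordinate recovers the sequence of gates on wire $q$. Hence $d_{\rm c}$ is a metric.

Allowing only matches between equal labels can only raise the transport cost. By Lemma 2 and Theorem 4 with $\lambda=1/\kappa$,

$$
d_{\rm c}\le\sum_gT\big(\mu_g^{\mathcal G},\mu_g^{\mathcal G'}\big)\le(1+2\kappa)D .
$$

For the reverse bound, use one grid for all labels and sort the gates into bins by label and cell. Two gates $u,v$ fall in different bins with probability at most $c(u,v)/\kappa$. For equal labels this is the estimate in Appendix C.2. For unequal labels it holds because $c(u,v)\ge\kappa$. For an optimal $\pi$, the distance $D$ is therefore at most the unmatched mass plus $(2/\kappa)\int c\,d\pi$. Since $\kappa\le2$, this gives $D\le(2/\kappa)d_{\rm c}$.

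Finally, $D$ is an $L_1$ distance that vanishes only where $d_{\rm c}$ does, so it is a metric. ∎

### D.2 Proof of Theorem 5(b)

Fix finitely many architectures. The grid induces only finitely many partitions of their gate positions. For each partition, list the masses of $\mathcal G$ in its bins, multiplied by the probability of that partition. This gives a finite nonnegative vector $\Phi(\mathcal G)$ with

$$
D(\mathcal G,\mathcal G')=\|\Phi(\mathcal G)-\Phi(\mathcal G')\|_1,\qquad \|\Phi(\mathcal G)\|_1=tm(\mathcal G).
$$

By concatenation, $\sum_i\beta_iD_i$ is also an $\ell_1$ distance. If some $\beta_i>0$, part (a) shows that distinct architectures have distinct vectors. The function $e^{-\|x\|_1}$ is the Fourier transform of a product of Cauchy densities, which is positive everywhere. It is therefore strictly positive definite. This handles the first term of (6).

For the second term, write

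$$
\bar D(\mathcal G,\mathcal G')=1-\frac{2\sum_j\min\{\Phi_j(\mathcal G),\Phi_j(\mathcal G')\}}{tm(\mathcal G)+tm(\mathcal G')}.
$$

The kernels

$$
\min(s,t)=\int_0^\infty\mathbf 1_{r<s}\mathbf 1_{r<t}\,dr,\qquad \frac1{s+t}=\int_0^\infty e^{-rs}e^{-rt}\,dr
$$

are positive semidefinite. Sums, entrywise products and entrywise exponentials preserve this property. So $1-\bar D_i$ is positive semidefinite, and so is

$$
e^{-\sum_i\bar\beta_i\bar D_i}=e^{-\sum_i\bar\beta_i}\,e^{\sum_i\bar\beta_i(1-\bar D_i)}.\qquad∎
$$

### D.3 Proof of Theorem 5(c)

Dynamic programming on the two DAGs gives all positions in $O(n(n_1+n_2))$ operations. Fix a label, with chains $x_1\le\dots\le x_r$ and $y_1\le\dots\le y_s$ and measures $\mu,\mu'$. A cell is a box, so it meets each chain in an interval of indices.

For nonempty intervals $I=[i,i']$ and $J=[j,j']$, the points indexed by $I$ and $J$ share a cell exactly when no cut crosses their bounding box. This has probability

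$$
e(I,J)=\exp\big(-\lambda\|(x_{i'}\vee y_{j'})-(x_i\wedge y_j)\|_1\big),
$$

where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum. Set $e(I,J)=0$ if an index is out of range.

That cell meets the chains in exactly $I$ and $J$ when it contains none of the four neighbouring points. By inclusion–exclusion, the probability of this event is

$$
P(I,J)=\sum_{\epsilon\in\{0,1\}^4}(-1)^{|\epsilon|}\,e\big([i-\epsilon_1,i'+\epsilon_2],\,[j-\epsilon_3,j'+\epsilon_4]\big).
$$

Using $|a-b|=a+b-2\min(a,b)$ in each cell gives

$$
B_\lambda(\mu,\mu')=|\mu|+|\mu'|-2\sum_{I,J}P(I,J)\min\{\mu(I),\mu'(J)\},
$$

where $\mu(I)$ and $\mu'(J)$ are the masses of the indexed points. With prefix sums for these masses, there are $O(r^2s^2)$ terms, each costing $O(n)$ operations. Summing over the labels that occur gives $O(n\,n_1^2n_2^2)$. ∎
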